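# Spontaneous Breaking of Lorentz Symmetry by a Ghost Condensate with Unbroken BRST and Anti-BRST Symmetries in Perturbative Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we will construct a local, Lorentz invariant gauge of Curci-Ferrari type for Einstein gravity in which the Faddeev-Popov ghosts condense in a vector channel. The condensate breaks Lorentz symmetry spontaneously for every positive value of the coupling that drives it. It solves all the one-loop field equations, including those of the metric, and these equations are the leading order of an expansion in two small parameters. The BRST and anti-BRST transformations are nilpotent off-shell, and neither symmetry is broken. We will also show that the condensate proposed earlier in the minimal Curci-Ferrari gauge breaks both symmetries and fails to solve Einstein's equations on the background used. In the new vacuum the Lorentz violation is confined to the unphysical sector.

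## 1 Introduction

Lorentz symmetry can be lost in the vacuum of a theory whose action respects it. This possibility arises in string theory [1]. It is of particular interest in gravity, where explicit breaking generally conflicts with the Bianchi identities [2, 3]. A dynamical mechanism for it is the condensation of a fermion bilinear with a vector index [4]. A vector expectation value need not be observable, however, since it may amount to a choice of gauge [5, 6].

Faddeev-Popov ghosts provide fermion bilinears in every non-abelian gauge theory, and in the Curci-Ferrari gauge [7, 8] they have a quartic interaction. Their condensation has been analysed in Yang-Mills theory [9, 10, 11], and Kondo pointed out that it can break the BRST symmetry [10]. The gravitational version of this gauge was considered by Faizal [12]. Prinz has given a systematic construction of it from nilpotent, anticommuting differentials [13], and Eichhorn has studied the ghost interactions induced by gravitons [14].

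The gravitational ghosts are vectors, so their condensation can break Lorentz symmetry. This was proposed by Faizal [15], who obtained a condensate $\langle\bar c^b\partial_bc^a\rangle$ from the ghost loop alone, together with modified BRST and anti-BRST transformations that were nilpotent only on-shell. As far as we know, this remains the only treatment of the effect.

In this paper we will first show that the vacuum of [15] is not consistent. We will then construct a vacuum with the same order parameter that solves all the one-loop field equations, has zero energy, and preserves off-shell nilpotent BRST and anti-BRST symmetries.

The construction uses known tools: radiative symmetry breaking [16], higher-derivative gauge fixing [17], and BRST quartets with expectation values [18, 19]. In the recent Yang-Mills model of Capri and Lemes [19], a scalar quartet condenses through a classical potential and Lorentz symmetry is kept. Here the classical action has no Lorentz-violating constant solution, and the breaking is caused by the ghost loop.

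It should be stressed that our gauge extends the minimal Curci-Ferrari gauge, and reduces to it only at low momenta. The Einstein action is left unchanged.

## 2 BRST and Anti-BRST Symmetries

We first set up the two symmetries and derive an identity that constrains any ghost condensate. We use Euclidean signature, units with $16\pi G=1$, and dimensional regularization, with $\int_p=\int d^dp/(2\pi)^d$. A real vector background then corresponds to a spacelike one. The Einstein action with zero cosmological constant is denoted by $S_E$. We write $g_{ab}=\delta_{ab}+h_{ab}$ and move indices with $\delta_{ab}$.

Let $\mathcal L_u$ be the Lie derivative, and let $[u,v]^a=u^b\partial_bv^a-(-1)^{|u||v|}v^b\partial_bu^a$ be the graded bracket. The standard transformations are

$$
\begin{aligned}
sg&=\mathcal L_cg,& sc&=\tfrac12[c,c],& s\bar c&=b,& sb&=0,\\
\bar sg&=\mathcal L_{\bar c}g,& \bar s\bar c&=\tfrac12[\bar c,\bar c],& \bar sc&=-b+[c,\bar c],& \bar sb&=[\bar c,b].
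\end{aligned}\tag{1}
$$

They obey $s^2=\bar s^2=s\bar s+\bar ss=0$ off-shell, by the Jacobi identity [8, 13]. By a gauge of Curci-Ferrari type we mean an action

$$S=S_E+s\bar sW ,\tag{2}$$

where $W$ is local and has ghost number zero. Such an action is invariant under both $s$ and $\bar s$.

Consider first

$$W=\int\left(-w+\bar c\,Q\,c\right),\tag{3}$$

where $w$ is a translation invariant quadratic expression in $h$ and its derivatives, and $Q$ is a differential operator with constant coefficients. The minimal gauge is $w=\frac14h_{ab}h^{ab}$, $Q=\alpha/2$ with $\alpha\ne0$.

Write $\int w=\frac12hHh$ and $(R\xi)_{ab}=\partial_a\xi_b+\partial_b\xi_a$. Let $\mathcal E$ be the linearized Einstein operator, so that $\mathcal ER=0$. The quadratic action is

$$S_2=\tfrac12h\mathcal Eh-bR^\dagger Hh+bQb+\bar cNc,\qquad N=R^\dagger HR .\tag{4}$$

Our order parameter is $O^a=\bar c^b\partial_bc^a$. For any ghost propagator $\langle c\bar c\rangle=N^{-1}(p)$ we have

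$$\langle O\rangle=-i\int_pN^{-1}p,\qquad \langle[c,\bar c]\rangle=-i\int_p\left(N^{-1}+(N^{-1})^T\right)p .\tag{5}$$

The terms of the full action that contain $b$ are

$$-hH\mathcal L_bg+\int\left([b,\bar c]\,Qc+\bar c\,Q[b,c]\right)+\int\left(bQb-bQ[c,\bar c]\right).\tag{6}$$

Now shift $b$ by a constant vector $k$. The change in the first three terms is the change of $W$ under a translation by $k$, which is zero. If $Q$ reduces to a number $q$ at zero momentum, we are left with

$$\delta_kS=q\int k\cdot\left(2b-[c,\bar c]\right).\tag{7}$$

For $q\neq0$, the field equation of $b$ therefore implies, in every translation invariant state,

$$\langle s\bar c^a\rangle=\langle\bar sc^a\rangle=\tfrac12\langle[c,\bar c]^a\rangle .\tag{8}$$

This identity is exact, and it is the gravitational counterpart of the one in [10]. We will next apply it to the minimal gauge.

## 3 Ghost Condensation in the Minimal Gauge

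The approximation of [15] keeps a quartic interaction $-\frac\lambda2O^2$ and replaces it by $\phi^2/2\lambda+\phi\cdot O$. For constant $\phi$ the ghost operator becomes

$$N_0=p^2+p\,(p+i\phi)^T,\qquad N_0^{-1}=\frac1{p^2}\left[1-\frac{p\,(p+i\phi)^T}{2p^2+ip\cdot\phi}\right].\tag{9}$$

Its determinant is $(p^2)^{d-1}(2p^2+ip\cdot\phi)$. Put $m^2=\phi^2/16$. The Gaussian integral

$$\int_pe^{-t(p^2+ip\cdot\phi/2)}=(4\pi t)^{-d/2}e^{-tm^2}$$

and its moments show that we may substitute $p=k-i\phi/4$ in the integrals below. The one-loop potential is thus

$$V=\frac{\phi^2}{2\lambda}+\frac{\Gamma(-d/2)}{(4\pi)^{d/2}}m^d\;\longrightarrow\;\frac{\phi^2}{2\lambda}+\frac{m^4}{32\pi^2}\left(\frac32-\log\frac{m^2}{\mu^2}\right),\tag{10}$$

where the last form is the $\overline{\rm MS}$ result in four dimensions. The loop term is quartic, so it is not of the form $\phi^2\log\phi^2$ given in [15].

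A stationary point $\phi=\nu\ne0$ requires

$$I\equiv\int_k\frac1{k^2+m^2}=\frac{m^2}{16\pi^2}\left(\log\frac{m^2}{\mu^2}-1\right)=\frac8\lambda .\tag{11}$$

For $\lambda>0$ the solution has $m>\mu$. It is a radial maximum, because $\partial^2V/\partial(m^2)^2=-\log(m^2/\mu^2)/16\pi^2$. There are two further problems, for either sign of $\lambda$.

The first is that both symmetries are broken. Equations (5) and (9) give $\langle O\rangle=-I\phi/8$ and $\langle[c,\bar c]\rangle=-I\phi/2$. Hence, by (8) and (11),

$$\langle s\bar c^a\rangle=\langle\bar sc^a\rangle=-2\nu^a/\lambda\neq0 .\tag{12}$$

Deforming the transformations does not help, even if nilpotency is required only on-shell. Suppose the quadratic action had a local odd symmetry with $sh=R_\nu c$, where $R_\nu\to R$ as $\nu\to0$. The Ward identity $\langle s(\bar c\,h)\rangle=0$ would express $R_\nu N_0^{-1}$ through the propagators of $h$ and $b$, whose only poles are at $p^2=0$. Since $N_0^{-1}p=p/(2p^2+ip\cdot\nu)$, the tensor $R_\nu p$ would have to vanish on the complex quadric $2p^2+ip\cdot\nu=0$. In the limit $\nu\to0$ this gives $p_ap_b=0$ for all null $p$, which is false.

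The second problem is that the metric equation fails. The ghost term of $-s\bar s\int w$ is

$$\tfrac12\int\left(\mathcal L_{\bar c}g\cdot\mathcal L_cg+h\cdot\mathcal L_{\bar c}\mathcal L_cg\right).$$

For constant $g$, integration by parts turns it into $\bar cKc$, with the matrix

$$K=p^2g^2+g\,pp^Tg+(p^Thp)\,g .$$

The loop term in $V$ is then $-\int_p\log(1+i\phi^TK^{-1}p)$. To first order in $h$,

$$\delta(\phi^TK^{-1}p)=-\frac1{2p^2}\left[3\phi^Thp-\frac{(p^Thp)\,p\cdot\phi}{2p^2}\right].$$

Taking $h$ traceless and dropping a scaleless integral, we find

$$\delta V=\int_p\frac{3i\,\phi^Thp+p^Thp}{2p^2+ip\cdot\phi}=\frac{11}{32}I\,\phi^Th\phi=\frac{11}{4\lambda}\,\nu^Th\nu .\tag{13}$$

A cosmological constant cannot cancel a traceless tadpole. So $g_{ab}=\delta_{ab}$ is not a solution.

The loss of the symmetries is not special to this channel. Take any local, translation invariant quadratic action for $h,b,c,\bar c$ with ghost number zero, and suppose it contains

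$$X^{amn}b_ah_{mn}+T^{amn}\bar c_a\partial_mc_n,\qquad X^{amn}=X^{anm}.$$

Consider the terms with one $b$ and one derivative in its variation under the linearized form of (1). They are

$$(2X^{amn}+T^{amn})\,b_a\partial_mc_n\qquad\text{and}\qquad(2X^{amn}-T^{nma})\,b_a\partial_m\bar c_n$$

for $s$ and $\bar s$ respectively. Invariance under both makes $T$ symmetric in its last two indices and antisymmetric in its outer two. These two transpositions are conjugate in $S_3$, so $T=0$.

We have shown that the two symmetries forbid any term linear in momentum in the ghost operator. The part of that operator which is odd in $p$, and which produces $\langle O\rangle$, must begin at third order. In the next section we will build a gauge with this property.

## 4 Lorentz Symmetry Breaking

We introduce two quartets of vector fields, $(\phi,\psi,\bar\psi,\beta)$ and $(\sigma,\chi,\bar\chi,\rho)$, with

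$$
\begin{aligned}
s\phi&=\psi,&\bar s\phi&=\bar\psi,& s\bar\psi&=-\bar s\psi=\beta,\\
s\sigma&=\chi,&\bar s\sigma&=\bar\chi,& s\bar\chi&=-\bar s\chi=\rho .
\end{aligned}\tag{14}
$$

All their other variations vanish, and (1) is unchanged. Thus $s^2=\bar s^2=s\bar s+\bar ss=0$ still holds off-shell.

In view of (8), the condensate has to avoid the channel $[c,\bar c]$. We therefore define

$$\Sigma^a=O^a-\tfrac12[c,\bar c]^a=\tfrac12\left(\bar c^b\partial_bc^a-c^b\partial_b\bar c^a\right).$$

Our gauge is (2) with

$$W=\int\left[-w+\frac\alpha2(\phi^2)^2\,\bar c\cdot c+\sigma\cdot Y\right],\tag{15}$$

where

$$w=\tfrac14\partial_mh_{ab}\,\partial^mh^{ab}+\tfrac14\phi^2h_{ab}h^{ab}-\tfrac12h^m{}_m\,\phi^a\partial^bh_{ab},\tag{16}$$

$$Y_a=-\frac1\epsilon\Box\phi_a+\phi_a\;\phi\cdot\left(\frac\phi\lambda+\Sigma\right).\tag{17}$$

Here $\epsilon>0$, $\lambda>0$ and $\alpha$ are dimensionless. The action is local and Lorentz invariant, and the gauge-fixing term is polynomial.

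The fields $\rho$ and $\beta$ enter linearly, and their exact equations are

$$\langle Y_a\rangle=0,\qquad\left\langle\frac{\delta W}{\delta\phi^a}\right\rangle=0 .\tag{18}$$

Without the ghost loop, the only constant solution of the first is $\phi=0$.

We expand about constant $\phi\neq0$ and constant $\sigma$, with all other fields zero. The terms of $W$ that couple the quartets to $h,c,\bar c$ are at least quadratic in the latter fields, so the two sectors do not mix at quadratic order.

The quartet propagators are built from the inverse of the positive matrix $p^2/\epsilon+(\phi^2+2\phi\phi^T)/\lambda$. There are no terms quadratic in $\beta$ and $\rho$, so $\langle\delta\phi\,\delta\phi\rangle$ and $\langle\delta\phi\,\delta\sigma\rangle$ vanish. Hence quartet loops do not contribute to (18) at one loop.

The remaining fields have the action (4). Substituting $h=R\xi$ in (16) gives $N$, and the ghost terms of (15) give $Q$:

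$$N=M\,(p^2+pp^T)-ip^2\,(p\phi^T-\phi p^T),\qquad M=p^2+\phi^2,\tag{19}$$

$$Q=\frac\alpha2(\phi^2)^2+\frac i2(\sigma\cdot\phi)\,(p\phi^T-\phi p^T).\tag{20}$$

Both matrices are Hermitian, and the odd part of $N$ is cubic, as required. For $p^2\ll\phi^2$ we have $w\simeq\frac14\phi^2h_{ab}h^{ab}$ and $Q\simeq\frac\alpha2(\phi^2)^2$. After $\bar c$ and $b$ are rescaled by $\phi^2$, this is the minimal gauge.

Let $\phi_T$ be the part of $\phi$ orthogonal to $p$. Then

$$Np=2Mp^2\,p+ip^4\phi_T,\qquad N\phi_T=Mp^2\phi_T-ip^2\phi_T^2\,p ,$$

and $N=Mp^2$ on vectors orthogonal to both $p$ and $\phi$. The determinant of the two-dimensional block is $p^4\Delta$, where

$$\Delta=2M^2-p^2\phi_T^2\ \ge\ \tfrac74M^2 .\tag{21}$$

So $N$ is positive for all $p\neq0$, and $N^{-1}=O(p^{-2})$ at small $p$. The same two relations give

$$N^{-1}p=\frac{M\,p}{p^2\Delta}-\frac{i\phi_T}{\Delta}.\tag{22}$$

Since $N(p)^T=N(-p)$, the second integrand in (5) is odd. The first term in (22) is odd too. Therefore

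$$\langle[c,\bar c]^a\rangle=0,\qquad\langle\Sigma^a\rangle=\langle O^a\rangle=-\frac{\phi^a}{\phi^2}\int_p\frac{\phi_T^2}{\Delta}.\tag{23}$$

The last integral converges at small $p$ and scales as $(\phi^2)^{d/2-1}$. In four dimensions its integrand behaves, after angular averaging, as $3\phi^2/8p^4$ at large $p$. This fixes its pole and its logarithm. We absorb the pole into $1/\lambda$ and the finite constant into the scale $\mu$, and obtain

$$\langle O^a\rangle=\frac{3}{128\pi^2}\,\phi^a\log\frac{\phi^2}{\mu^2}.\tag{24}$$

The first equation in (18) now reads

$$\phi_af(\phi^2)=0,\qquad f(\phi^2)=\phi^2\left[\frac1\lambda+\frac3{128\pi^2}\log\frac{\phi^2}{\mu^2}\right].\tag{25}$$

For every $\lambda>0$ it has the solutions

$$\langle\phi^a\rangle=\nu^a,\qquad\nu^2=\mu^2\exp\left(-\frac{128\pi^2}{3\lambda}\right),\qquad\langle\bar c^b\partial_bc^a\rangle=-\frac{\nu^a}\lambda ,\tag{26}$$

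with $\nu^a$ in an arbitrary direction.

The existence of this solution does not depend on the subtraction. With a momentum cutoff $L$, the quantity $(\phi^2)^{-1}\int_p\phi_T^2/\Delta$ is the integral of a fixed non-negative function over a ball of radius $L/|\phi|$. It increases from zero to infinity with that radius, and so it equals $1/\lambda$ exactly once.

The root is simple, with $f'(\nu^2)=3/128\pi^2$. Linearizing $\langle Y_a\rangle=0$ about it gives three massless Goldstone modes and, for small $\epsilon$, a radial mode with squared mass $2\epsilon\nu^2f'(\nu^2)>0$. The symmetric root $\phi=0$ is also present, but $f$ is negative throughout $0<\phi^2<\nu^2$, which is the tachyonic sign.

It remains to solve the second equation in (18). Define $\Pi=1-RN^{-1}R^\dagger H$, which obeys $\Pi R=0$ and $R^\dagger H\Pi=0$, and write $h=\Pi h+R\xi$. The bosonic part of (4) becomes

$$\tfrac12(\Pi h)\mathcal E(\Pi h)-bN\xi+bQb .$$

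As $\Pi h$ is gauge invariant, its propagator can be computed from the de Donder propagator $D$. Thus

$$\langle hh\rangle=\Pi D\Pi^\dagger-2RN^{-1}QN^{-1}R^\dagger,\qquad\langle hb\rangle=-RN^{-1},\qquad\langle bb\rangle=0 .\tag{27}$$

Let a prime on a matrix denote $\partial/\partial\phi^a$. The term in (27) containing $Q$ contributes $\int_p{\rm tr}\,(N'N^{-1}QN^{-1})$ to $-\langle\partial w/\partial\phi^a\rangle$. The ghost terms of $W$ contribute $-\int_p{\rm tr}\,(Q'N^{-1})$. Their sum is

$$-\frac{\partial}{\partial\phi^a}\int_p{\rm tr}\,(QN^{-1})=\frac{\partial}{\partial\phi^a}\langle\bar cQc\rangle .$$

The second equation in (18) is therefore

$$\frac{\partial}{\partial\phi^a}\left[(\sigma\cdot\phi)f(\phi^2)\right]+\phi_a\,u(\phi^2)=0,\tag{28}$$

where

$$\phi_a\,u=\frac\alpha2\frac{\partial}{\partial\phi^a}\left[(\phi^2)^2\langle\bar c\cdot c\rangle\right]-\frac12\int_p{\rm tr}\,(H'\,\Pi D\Pi^\dagger).$$

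The right-hand side is parallel to $\phi_a$ by covariance, and it does not depend on $\sigma$. Its integrands are $O(p^{-2})$ at small $p$. By dimensional analysis its ultraviolet pole is proportional to $\phi^2\phi_a$, so it is removed by a counterterm $(\phi^2)^2$ in $W$. Hence $u(\nu^2)$ is finite, and (28) is solved by

$$\sigma^a=-\frac{u(\nu^2)}{2\nu^2f'(\nu^2)}\,\nu^a .\tag{29}$$

Both counterterms belong to $W$, so they respect $s$ and $\bar s$.

We have now found a ghost condensate that selects a direction in spacetime. In the next section we will check that it solves the other field equations and preserves both symmetries.

## 5 Unbroken BRST and Anti-BRST Symmetries

We begin with the equation for $b$. Every term of $\delta S/\delta b$ contains at least one of $h,b,c,\bar c$, and these fields have no mixed propagators with the quartets. At one loop we may therefore hold $\phi$ and $\sigma$ constant and use (7). By (23), the resulting equation is solved by $b=0$.

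For the equations of the metric, $\phi$ and $\sigma$, we collect the fields as

$$\Phi=(g,\phi,\sigma),\qquad C=(c,\psi,\chi),\qquad\bar C=(\bar c,\bar\psi,\bar\chi),\qquad B=s\bar C=(b,\beta,\rho).$$

Then $s\Phi=\mathbf RC$, and $\bar sW=\bar C\mathcal F(\Phi)+\bar cQb$ up to terms with three ghosts. About any constant $\Phi$ with $B=0$, the classical action vanishes and the quadratic action is

$$\tfrac12\delta g\,\mathcal E\,\delta g+B\mathcal F_1\delta\Phi+bQb-\bar C\mathcal F_1\mathbf RC ,\tag{30}$$

where $\mathcal F_1$ is the derivative of $\mathcal F$. At our solution $\mathcal F_1\mathbf R$ is invertible for $p\ne0$, because $N$ and the quartet kinetic matrix are.

Split $\delta\Phi$ into $\mathbf R\Xi$ and a metric fluctuation that is transverse with respect to the constant $g$. The Einstein term does not depend on $\Xi$. Integration over $\Xi$ sets $B=0$ and produces $\det(\mathcal F_1\mathbf R)^{-1}$, which cancels the ghost determinant. The factors that remain are powers of $g^{ab}p_ap_b$, and their logarithms integrate to zero. The one-loop potential thus satisfies

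$$V(g,\phi,\sigma)\big|_{b=\beta=\rho=0}=0\tag{31}$$

identically near the solution. So the equations for $g$, $\phi$ and $\sigma$ all hold, and the vacuum energy is zero. In contrast with (13), the graviton loop now cancels the ghost tadpole.

The only variations of elementary fields that have ghost number zero are $b$, $-b+[c,\bar c]$, $\pm\beta$ and $\pm\rho$. All of these have zero expectation value. The quadratic action is invariant under the linearized $s$ and $\bar s$, so the propagators obey both sets of Ward identities. For example, $\langle s(\bar c\,h)\rangle=0$ is the relation $\langle hb\rangle=-R\langle c\bar c\rangle$ contained in (27).

This establishes our main result. *For every $\lambda>0$, the gauge (15) has the Lorentz-violating solutions (26) and (29) of the complete one-loop field equations, with a flat metric and zero vacuum energy. The BRST and anti-BRST transformations are nilpotent and anticommute off-shell, and both are unbroken in these solutions.*

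The one-loop equations are the leading order of a systematic expansion. If the quartets are held constant, and $S_E$ and (1) are linearized, the theory is Gaussian and these equations are exact. Every other graph contains a quartet propagator or a non-linear gravitational vertex. The former carries a factor $\epsilon$, and the latter carries inverse powers of the Planck mass. The expansion parameters are therefore $\epsilon$ and $G\nu^2$, and both can be made arbitrarily small at fixed $\lambda$.

Two features of the solution hold to all orders in this expansion. First, the action and the background are invariant under the conjugation

$$c\to\bar c,\qquad\bar c\to-c,\qquad b\to b-[c,\bar c],$$

with $(\psi,\bar\psi)$ and $(\chi,\bar\chi)$ transforming like $(c,\bar c)$. Indeed, this map sends $(s,\bar s)$ to $(\bar s,-s)$ and leaves $W$ fixed. It reverses the sign of $[c,\bar c]$, so higher orders cannot generate that condensate.

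Second, the direction of $\phi$ does not fluctuate. This matters because a BRST-exact sector resembles a system in a random field [20]. Goldstone modes in such a system can acquire a $1/p^4$ propagator, which destroys the order in four dimensions [21].

To see that this does not happen here, let $\perp$ denote components orthogonal to $\nu$. The quartet of $\sigma_\perp$ appears only in

$$s\bar s\int\sigma_\perp\cdot\mathcal D\phi_\perp,\qquad\mathcal D=-\Box/\epsilon+\phi\cdot(\phi/\lambda+\Sigma).$$

Integrating over it imposes $\mathcal D\phi_\perp=0$, together with the $s$, $\bar s$ and $s\bar s$ variations of this equation. These equations are homogeneous in $(\phi_\perp,\psi_\perp,\bar\psi_\perp,\beta_\perp)$, so their perturbative solution is zero. Their Jacobian is triangular, with the same operator $\mathcal D$ on the diagonal for two commuting and two anticommuting fields, and so it equals one. Hence $\langle\phi_\perp\phi_\perp\rangle=0$, and the Goldstone pole appears in $\langle\phi_\perp\rho_\perp\rangle$ instead.

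Finally, we consider physical quantities. For a conserved source $t^{ab}$ we have $R^\dagger t=0$, and (27) gives

$$t\,\langle hh\rangle\,t=t\,D\,t .\tag{32}$$

Graviton exchange is thus independent of $\nu$, and the additional poles of $N^{-1}$ drop out.

More generally, the direction of $\nu$ can be selected by adding $-s\bar s\int\sigma\cdot J$ to the action, which changes (25) to $\phi_af=J_a$. This term is BRST-exact. By the usual argument for gauge independence [22], BRST invariant quantities do not depend on $J$ at any order at which BRST is unbroken. They are then independent of the direction of $\nu$, and hence Lorentz invariant.

## 6 Conclusion

We have constructed a vacuum of perturbative quantum gravity in which the condensate $\langle\bar c^b\partial_bc^a\rangle$ breaks Lorentz symmetry spontaneously. Unlike the vacuum proposed in [15], it solves the metric equation and preserves both BRST and anti-BRST, with off-shell nilpotency. Its gap equation (25) has the logarithmic form sought in [15], but here it arises as the equation of a multiplier field.

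Unbroken BRST symmetry also determines what the condensate can do. It leaves physical amplitudes Lorentz invariant and contributes no vacuum energy. It therefore does not produce the experimental signatures or the cosmological constant suggested in [15].

The solution has been established at leading order in $\epsilon$ and $G\nu^2$. We have not proved that all higher orders are infrared finite, and we make no non-perturbative claim. In the minimal gauge, our arguments leave open a condensate of $\Sigma^a$ that generates no term linear in momentum. It would be interesting to settle that case, and to carry out the construction on de Sitter and anti-de Sitter backgrounds, where the curvature would cut off the logarithm in (25).
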